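\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\e{\varepsilon}
\def\pl{{+}}
\def\mi{{-}}
\def\linf{{}^{\infty}\!}

\begin{document}

\title{Kneading rigidity for Lozi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Lozi map $L_{a,b}(x,y)=(1+y-a|x|,bx)$ with parameters in
the Misiurewicz set is determined by its set of kneading sequences. On a
large explicit part of the Misiurewicz set, two particular kneading
sequences already determine $(a,b)$. Two arbitrary kneading sequences need
not, which answers a question of \v Stimac.
\end{abstract}

\section{Introduction}\label{sec:intro}

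In the theory of Milnor and Thurston \cite{MT}, the kneading sequence of a
tent map does two jobs. It tells which sequences of symbols are
itineraries, and it tells which tent map we are looking at, since the slope
can be computed from it. For the second reason, tent maps with different
slopes in $(1,2]$ are never conjugate.

For the Lozi maps $L_{a,b}(x,y)=(1+y-a|x|,bx)$ the first job is done by a
countable set $\K_{a,b}$ of kneading sequences. Misiurewicz and \v Stimac
\cite{MS} introduced this set and proved that it determines the symbolic
dynamics on the strange attractor. Their theory applies (see also
\cite{MS2}) in the Misiurewicz set
$$\M=\{(a,b): b>0,\ a\sqrt2>b+2,\ 2a+b<4\}.$$
Boro\'nski and \v Stimac \cite{BS} then showed that $\K_{a,b}$ classifies
these maps up to conjugacy. The second job has remained open. Numerical
work in \cite{MS2} and \cite[Section~4]{H} suggests that two kneading
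sequences, $\bar k^0$ and $\bar k^{-1}$, may determine $(a,b)$, and
\v Stimac asked whether any two distinct kneading sequences do
\cite[Question~12]{H}. Whether two distinct Lozi maps can be conjugate is
listed as an open problem in \cite{MS3}.

Our main result (Theorem~\ref{t:main}) is that \emph{the map
$(a,b)\mapsto\K_{a,b}$ is one-to-one on all of $\M$}. Thus the kneading set
determines the map itself, and not only its symbolic dynamics. With
\cite{BS}, this shows that distinct Lozi maps with parameters in $\M$ are
not conjugate on their invariant triangles. We also prove that $\bar k^0$
and $\bar k^{-1}$ suffice whenever the forward part of $\bar k^0$ begins
with $\pl\mi\mi$, for instance if $a\ge(1+\sqrt5)/2$ or $b\ge1/4$. Then
their first $N$ symbols locate $(a,b)$ up to an error $C2^{-N/2}$
(Theorem~\ref{t:two}). We do not know whether two sequences suffice in the
rest of $\M$, where our proof uses infinitely many. Finally, the answer to
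the question of \v Stimac is negative (Theorem~\ref{t:example}).

We describe orbits by continued fractions, as Ishii did \cite{I}. Parameter
derivatives of such expressions were used to prove monotonicity results for
small $b$ by Ishii \cite{I2}, Ishii and Sands \cite{IS}, and Yildiz
\cite{Y}. Here we need estimates on the whole of $\M$, and a direction in
which two itineraries move in opposite ways. In the last two sections we
compare a rate of contraction with a rate of expansion at a tangency. This
idea comes from the moduli of Palis \cite{P}. No proof relies on a
computer.

Sections~\ref{sec:pre} and~\ref{sec:def} contain the notation and the basic
facts. In Section~\ref{sec:est} we estimate parameter derivatives, and in
Section~\ref{sec:mon} we deduce the theorem on two sequences. In
Section~\ref{sec:strict} we construct large families of turning points,
which are used in Section~\ref{sec:rig} to prove the main theorem. The
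counterexample is in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

The set $\M$ is an open triangle. The paper \cite{MS} works with its subset
$S$ on which also $b<(a^2-1)/(2a+1)$; see \cite{M}. Our positive results
hold on $\M$, and our counterexample lies in $S$.

Let $(a,b)\in\M$ and $L=L_{a,b}$. Define $\lambda>\mu>0$ and $\nu>\rho>0$
by
$$a=\lambda-\mu=\nu+\rho,\qquad b=\lambda\mu=\nu\rho .$$
The fixed point $X$ in the first quadrant has eigenvalues $-\lambda$ and
$\mu$, while $\nu$ and $\rho$ are the rates of expansion and contraction
along the orbit of period two. Put
$$\kappa=\lambda-2\mu,\quad \omega=\lambda-1,\quad t=\frac1{1-\mu},\quad
\tau=1-\mu-\frac b\kappa=1-2\mu-\frac{2\mu^2}\kappa .$$
The inequality $2a+b<4$ means that $\lambda<2$. The inequality
$a\sqrt2>b+2$ means that $\rho<\sqrt2<\nu$, and it can also be written as
$\lambda(\sqrt2-\mu)>\sqrt2(\sqrt2+\mu)$. Since $\kappa=a-b/\lambda$ and
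$\nu=a-b/\nu$, we get
\begin{equation}\label{e:par}
\sqrt2<\nu<\kappa<a<\lambda<2,\qquad
\mu<3\sqrt2-4<\tfrac14,\qquad b<\tfrac12 .
\end{equation}
In particular $\lambda>\sqrt2+2\mu$ and
$0.4<1-2\mu-\sqrt2\mu^2<\tau<1-2\mu$. We use these inequalities freely.

We write a trajectory as $(x_n,bx_{n-1})$, so that
$x_{n+1}=1-a|x_n|+bx_{n-1}$, and we set
$$\xi_n=x_n/t,\qquad z_n=x_n-\mu x_{n-1}-\frac1{1+\lambda}.$$
If $x_n\ge0$, then $z_{n+1}=-\lambda z_n$. The trajectory of a point $T$ of
the $x$-axis will always be numbered so that $T=(x_1,0)$ and $x_0=0$. An
\emph{itinerary} of $T$ is any sequence of signs $(\e_n)_{n\ge1}$ with
$\e_nx_n\ge0$ for all $n$.

Two points of the $x$-axis are important for us:
$$Z=(t,0),\qquad T_*=(t\tau,0).$$
The segment from $Z$ to $L(Z)$ contains $X$, and the union of its images is
the unstable manifold $R$ of $X$. For $Z$ we have
$$\xi_1=1,\qquad \xi_2=-\omega,\qquad \xi_3=1-\kappa\omega .$$
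The point $T_*$ is the image of the point where the line through $Z$ and
$L^2(Z)$ meets the $y$-axis. Let $\Delta$ be the triangle with vertices
$Z$, $L(Z)$, $L^2(Z)$. Its invariance is due to Misiurewicz \cite{M}; we
include a proof for all of $\M$.

\begin{lem}\label{l:basic}
\begin{enumerate}
\item[(a)] We have $T_*\in\Delta$ and $L(\Delta)\subset\Delta$. Along a
trajectory in $\Delta$ we have $-\omega\le\xi_n\le1$, and
$|\xi_n|<1/\sqrt2$ whenever $\xi_{n+1}\ge0$.
\item[(b)] For both $Z$ and $T_*$ we have $x_1>0>x_2$.
\item[(c)] For $Z$ we have $z_3<0$. If an itinerary of $Z$ has
$\e_3=\pl$, then there is an even $m\ge4$ with $\e_3=\dots=\e_m=\pl$ and
$\e_{m+1}=\mi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $[u,v]$ for the point $(tv,tbu)$. Then $L[u,v]=[v,w]$, where
$w=1-\mu-a|v|+bu$. Put $\sigma=1-\kappa\omega/\lambda$. We have
$\sigma<2-\sqrt2$ and $\sigma-\mu=a(2-\lambda)/\lambda>0$. The triangle
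$\Delta$ is given by
$$v\le1-\lambda u,\qquad v\le1+\kappa u,\qquad
f[u,v]:=v+\omega-\sigma(1-u)\ge0 .$$
It contains $T_*=[0,\tau]$, because $\tau<1$ and $\tau+\omega>0.8>\sigma$.

If $[u,v]\in\Delta$, then $bu\le\mu(1-v)$, so $w\le1-\mu v-a|v|$. Hence
$[v,w]$ satisfies the first two inequalities. The function $f\circ L$ is
concave and vanishes at $Z$ and $L(Z)$, so it remains to check that
$f(L^3(Z))\ge0$. If $\kappa\omega\le1$, then $L^3(Z)$ lies on the segment
from $L(Z)$ to $T_*$. Otherwise
$$f(L^3(Z))=\xi_4-\xi_3+\sigma(\xi_3-\xi_2)
=\lambda(\sigma+\lambda)(\sigma-\mu)>0 .$$
The bounds on $\xi_n$ follow from the positions of the vertices and from
the first two inequalities applied to $[\xi_n,\xi_{n+1}]$.

(b) For $T_*$ we have $-\xi_2=a\tau+\mu-1=\lambda(1-2\mu)-1-2\mu^3/\kappa$.
Here $\lambda(1-2\mu)>\sqrt2(\sqrt2+\mu)(1-2\mu)/(\sqrt2-\mu)$. The last
function decreases on $[0,3\sqrt2-4]$, and its value at the right end is
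$18-12\sqrt2>1.029$. On the other hand, $2\mu^3/\kappa<0.023$.

(c) The inequality $z_3<0$ is equivalent to
$\lambda(\lambda^2-2)>\mu(3\lambda^2-2)$. It holds because
$\lambda-\sqrt2>2\mu$ and $2\lambda(\lambda+\sqrt2)>3\lambda^2$. If
$\e_3=\dots=\e_{n-1}=\pl$ with $n\ge4$, then $z_n=(-\lambda)^{n-3}z_3$.
This cannot hold for all $n$, and for even $n$ it forces $x_n>0$.
\end{proof}

We split $\M$ according to the sign of $\xi_3$ for $Z$:
$$\M_-=\{\kappa\omega>1\},\qquad \M_+=\{\kappa\omega\le1\}.$$
Since
\begin{equation}\label{e:ko}
\kappa\omega=a(a-1)+\mu(1-\mu),
\end{equation}
on $\M_+$ we have $a<(1+\sqrt5)/2$. On $\M_+$ we also have
$\lambda<1+1/\sqrt2$, hence $\mu<(1-1/\sqrt2)/2$ and $b<1/4$.

\section{Definitions}\label{sec:def}

{\bf Kneading sequences.} Following \cite{MS}, a \emph{turning point} is a
point $T=(x_1,0)\in R$ such that $x_n\ne0$ for all $n<0$. The signs
$(\e_n)_{n<0}$ of these numbers form the \emph{past} of $T$. The
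\emph{kneading sequence} of $T$ consists of its past and its itinerary,
and $\K_{a,b}$ is the set of all kneading sequences. If $x_n=0$ for some
$n\ge1$, a rule in \cite{MS} selects one of the two signs. Our proofs work
for any selection.

The point $T_0=Z$ is a turning point with the past $\linf\pl$, and its
kneading sequence is $\bar k^0$. On $\M_-$ the segment from $Z$ to
$L^2(Z)$ crosses the $y$-axis, and $T_*$ is the turning point $T_{-1}$ of
\cite{MS}. Its past is $\linf\pl\,\mi$ and its kneading sequence is
$\bar k^{-1}$.

\medskip
{\bf Formal orbits.} We consider sequences of signs $\e$ indexed by all
integers, by the negative integers (\emph{pasts}), or by the positive
integers (\emph{futures}). We put $\e_n=0$ for the remaining $n$. Since
$(1+b)/a<0.85$ on the closure of $\M$, the system
\begin{equation}\label{e:formal}
x_n=\e_n(1-x_{n+1}+bx_{n-1})/a,\qquad n\in\Z,
\end{equation}
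has a unique bounded solution $x(\e)$, by the contraction principle. We
call it the \emph{formal orbit} of $\e$. It depends continuously on $(a,b)$
in the supremum norm, and $|x_n(\e)|<5$. Iterating \eqref{e:formal} gives
\begin{equation}\label{e:local}
|x_n(\e)-x_m(\tilde\e)|\le10\,(0.85)^N\quad\text{if }
\e_{n+i}=\tilde\e_{m+i}\text{ for }|i|<N .
\end{equation}
By uniqueness, a turning point is determined by its past $\e$: it is
$(1+bx_{-1}(\e),0)$. In particular, for any parameters, a turning point with
the past $\linf\pl$ is $Z$, and one with the past $\linf\pl\,\mi$ is $T_*$.

\medskip
{\bf Multipliers.} The maps $\ell\mapsto a\pm b/\ell$ send $[\nu,\infty)$
into $[\nu,a+\rho]$ and have Lipschitz constant less than $1/4$. Moreover,
$a+\rho<2-b/2+b/\sqrt2<2.11$. So for every future $\e$ there is a unique
sequence $\ell_n\in[\nu,a+\rho]$, $n\ge1$, with
$$\ell_n=a+b\theta_n,\qquad\text{where }\
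\theta_n=\e_n\e_{n+1}/\ell_{n+1}.$$
We have $0.47<|\theta_n|\le1/\nu$. Also $\ell_n>a$ if $\e_n=\e_{n+1}$, and
$\ell_n<a$ otherwise.

\medskip
{\bf Speeds.} Let $T$ be $Z$ or $T_*$, and let $\e$ be an itinerary of
$T$. Let $V=(\alpha,\beta)$ be a vector in the parameter plane; a dot will
denote the derivative along $V$. Put $c_n=\alpha+\beta\theta_n$, and let
$(U_n)_{n\ge1}$ be the unique bounded solution of
\begin{equation}\label{e:U}
U_n=-\frac{\e_n}{\ell_n}\bigl(c_n|\xi_n|+U_{n+1}\bigr).
\end{equation}
Then $|U_n|\le3|V|$, and $U_n$ does not depend on the signs $\e_i$ with
$i<n$. The \emph{speed} of $T$ along $V$ is
$$D(T,V)=e-U_1,\qquad\text{where }\ e=\dot x_1/t .$$
It is linear in $V$, and it depends on the parameters and on $\e$.
Informally, it measures how fast $T$ moves away from the point of the
$x$-axis that keeps the itinerary $\e$.

By Lemma~\ref{l:basic}(b), $\ell_1\ell_2=a\ell_2-b\in[\nu^2,5)$ and
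\begin{equation}\label{e:F}
F:=\ell_1\ell_2D(T,V)
=\ell_1\ell_2\,e+(\alpha\ell_2-\beta)\xi_1+c_2|\xi_2|+U_3 .
\end{equation}

\section{Estimates}\label{sec:est}

We use three vectors,
$$V_1=(\tfrac12,1),\qquad V_2=(1,-\tfrac12),\qquad V_3=(\tfrac12,-1),$$
and the numbers
$$A=\tfrac12+\tfrac1{\sqrt2}=1.207\ldots,\qquad
A_\nu=\tfrac12+\tfrac1\nu\in(1,A),\qquad
B=1+\tfrac1{\sqrt8}=1.353\ldots$$

\begin{lem}\label{l:table}
For every $n\ge1$, the numbers $c_n$ and $U_n$ lie in the following
intervals.
$$\begin{array}{c|cc|cc}
 & c_n\ (\e_n=\e_{n+1}) & c_n\ (\e_n\ne\e_{n+1})
 & U_n\ (\e_n=\pl) & U_n\ (\e_n=\mi)\\ \hline
V_1 & [0.97,A_\nu] & [1-A,0.03] & [-A,\frac A{\sqrt2}] & [-1,A_\nu]\\[2pt]
V_2 & [0.646,1] & [1,B] & [-\frac3{\sqrt2},\frac3{a\sqrt2}]
    & [-\frac32,3-B]\\[2pt]
V_3 & [1-A,0.03] & [0.97,A] & [-\frac3{\sqrt2},1.61] & [-\frac32,3-A]
\end{array}$$
\end{lem}

\begin{proof}
The bounds on $c_n$ come from those on $\theta_n$. All intervals for $U_n$
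contain $0$, and $U_n$ is the limit of the values obtained by running
\eqref{e:U} backward from the value $0$ at a large index. So it is enough
to derive the bound on $U_n$ from the bound on $U_{n+1}$.

Put $Y=c_n|\xi_n|+U_{n+1}$. We claim that $Y$ lies in the following
interval, according to the value of $\e_n\e_{n+1}$ as a word.
$$\begin{array}{c|cccc}
 & \pl\pl & \pl\mi & \mi\pl & \mi\mi\\ \hline
V_1 & [-A,\sqrt2A] & [-A,A+0.03] & [-\sqrt2,0.89]
    & [-1,A_\nu\ell_n]^*\\[2pt]
V_2 & [-\frac3{\sqrt2},2.21] & [-\frac32,3] & [-\frac3{\sqrt2},2.32]^*
    & [-\frac32,(3-B)a]^*\\[2pt]
V_3 & [-2.27,1.64] & [-\frac32,3] & [-\frac3{\sqrt2},2.47] & [-1.71,1.83]
\end{array}$$
The lemma follows on multiplying by $-\e_n/\ell_n$, since $\ell_n>\sqrt2$
always, and $\ell_n>a$ in the first and last columns.

All bounds in this table, except the three starred upper bounds, are
obtained by adding intervals. One uses $|\xi_n|\le1$, and
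$|\xi_n|<1/\sqrt2$ if $\e_{n+1}=\pl$. In the starred cases
$|\xi_n|\le\omega$, and we note that $\omega=a-1+\mu<1.61(a-1)$.

For $V_1$ and $\mi\mi$ it suffices to have
$(\frac12+\theta)\omega\le A_\nu(a+b\theta-1)$ for $0\le\theta\le1/\nu$.
Both sides are affine in $\theta$. The inequality holds at $\theta=0$ by
the bound on $\omega$, and at $\theta=1/\nu$ because
$\lambda=a+b/\lambda<a+b/\nu$.

For $V_2$ and $\mi\mi$ we have $Y\le\omega+3-B\le(3-B)a$, because
$3-B>1.61$.

For $V_2$ and $\mi\pl$, put $s=|\xi_n|$. Then
$2a=\lambda+\kappa>1+\sqrt2+s$, so
$Y\le Bs+3\sqrt2/(1+\sqrt2+s)$. This function increases for $s\ge0$, and at
$s=1/\sqrt2$ it is less than $2.32$.
\end{proof}

Put $\delta_0=0.004$. By \eqref{e:F}, if $F>0.02$ then $D(T,V)>\delta_0$.
From $\mu^2+a\mu=b$ we get $\dot\mu=(\beta-\alpha\mu)/(\lambda+\mu)$.

\begin{lem}\label{l:Z}
For all parameters in $\M$ and every itinerary of $Z$ we have
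$D(Z,V_1)>\delta_0$ and $D(Z,V_2)>\delta_0$. If $\e_3=\pl$, then also
$D(Z,V_3)>\delta_0$.
\end{lem}

\begin{proof}
Here $e=t\dot\mu$. Since $(\lambda-2\mu)/(\lambda+\mu)$ increases with
$\lambda$, we have $\kappa t/(\lambda+\mu)\le2/(2+\mu)$. Therefore
$e\ge1/(\lambda+\mu)$ for $V_1$, while
$0<-\kappa e\le\frac12+\frac34\mu$ for $V_2$, and $0<-\kappa e\le1$ for
$V_3$.

\emph{Case $\e_3=\mi$.} Then $\kappa\omega\ge1$, so $\omega>0.618$. For
$V_1$, \eqref{e:F} and Lemma~\ref{l:table} give
$$F\ge\frac2{\lambda+\mu}+\frac1{\sqrt2}-1+0.97\,\omega-1>0.19 .$$
For $V_2$ they give $F\ge(a\ell_2-b)e+\ell_2+0.646\,\omega-1$. As
$a|e|<1$, this expression increases with $\ell_2$. Using $\ell_2>a$ and
$a^2-b=a\kappa-\mu^2$, and then $a=(\lambda+\kappa)/2$ and
$\mu=(\lambda-\kappa)/2$, we obtain
\begin{align*}
F&\ge a\bigl(\tfrac12-\tfrac34\mu\bigr)+0.646\,\omega-1\\
&=\bigl(0.896\lambda-\tfrac3{16}\lambda^2\bigr)
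+\bigl(\tfrac14\kappa+\tfrac3{16}\kappa^2\bigr)-1.646 .
\end{align*}
Both brackets are increasing on $[0,2]$. If $\kappa\le3/2$, then
$\lambda\ge5/3$ and $\kappa>\sqrt2$, so $F>0.05$. If $\kappa\ge3/2$, then
$\lambda>1.6$ gives $F>0.1$.

\emph{Case $\e_3=\pl$.} Then the parameters are in $\M_+$, and $\e_4=\pl$
by Lemma~\ref{l:basic}(c). For $V_1$ we have $c_2=\frac12-1/\ell_3$ and
$$-\ell_3U_3=c_3\xi_3+U_4\le A\bigl(1-\sqrt2\,\omega+1/\sqrt2\bigr).$$
With $\ell_3>\sqrt2$ this yields $c_2\omega+U_3\ge\omega-A^2$. Put
$w=\lambda+\mu$. Then $3\lambda=2w+\kappa>2w+\sqrt2$, and so
$$F\ge\frac2w+\omega-\frac74
>\frac2w+\frac{2w}3+\frac{\sqrt2}3-\frac{11}4
\ge\frac4{\sqrt3}+\frac{\sqrt2}3-\frac{11}4>0.03 .$$

Now consider $V_3$, and take $m$ from Lemma~\ref{l:basic}(c). On $\M_+$ we
have $a+\rho<2$, so $1-A\le c_n\le0$ for $3\le n<m$. Since $c_m\ge0$ and
$U_{m+1}\ge-3/2$, we have $U_m\le3/\sqrt8$. If $6\le n\le m$ and
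$U_n\le3/\sqrt8$, then $U_{n-1}\ge-3/4$, and hence
$U_{n-2}\le(A-1+3/4)/\sqrt2<3/\sqrt8$. As $m$ is even, we conclude that
$U_4\le3/\sqrt8$, so $\ell_3U_3\ge-3/\sqrt8$. Further, $\ell_2<a<\lambda$,
so $\ell_1<\kappa$ and $\ell_1e\ge-1$. Since $c_2=\frac12+1/\ell_3$,
$$F\ge1-\frac{\ell_2}2+\frac\omega2+\frac{\omega-3/\sqrt8}{\ell_3}
\ge\frac12+\frac\omega{\sqrt2}-\frac34>0.04 .$$
Finally, $V_2=\frac34V_1+\frac54V_3$, which settles $V_2$ in this case.
\end{proof}

Along $V_2$ the point $T_*$ moves in the same way as $Z$, but along $V_1$
it moves in the opposite way.

\begin{lem}\label{l:T}
For all parameters in $\M$ and every itinerary of $T_*$ we have
$D(T_*,V_1)<0$ and $D(T_*,V_2)>\delta_0$.
\end{lem}

\begin{proof}
Differentiating $x_1=1-bt/\kappa$, we get
$$e=-\frac\beta\kappa+\frac b{\kappa^2}
\bigl(\alpha-(1+\kappa t)\dot\mu\bigr).$$
Here $1+\kappa t=t(1+\lambda-3\mu)\ge t(\lambda+\mu)$. Hence
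$e<-1/\kappa$ for $V_1$, and $e\ge1/(2\kappa)+3bt/(2\kappa^2)$ for $V_2$.

Consider $V_1$. If $\e_3=\pl$, then $\ell_2<2$, and \eqref{e:F} gives
$F<-1+0.03+A/\sqrt2<0$. If $\e_3=\mi$, then, as $|\xi_2|+1=a\tau+\mu$,
$$F\le-\frac{a\ell_2-b}\kappa+\Bigl(\frac{\ell_2}2-1\Bigr)\tau
+A_\nu(a\tau+\mu).$$
The right side decreases with $\ell_2$, and $\ell_2>a$. Substituting
$\ell_2=a$ and using $a/\nu-1=b/\nu^2<\mu$, we get
$$F\le-a(1-\tau)+\frac{\tau b}{\nu^2}+A_\nu\mu+\frac{\mu^2}\kappa
<\mu\bigl(-2\sqrt2+1+1.21+0.18\bigr)<0 .$$

Consider $V_2$. For either value of $\e_3$ we have $c_2>0$ and
$U_3\ge-3/\sqrt2$, so
$$F\ge\frac{\nu^2}{2\kappa}+\frac{3bt\nu^2}{2\kappa^2}
+\Bigl(\sqrt2+\frac12\Bigr)\tau-\frac3{\sqrt2}.$$
From $\kappa-\nu=\mu(\lambda/\nu-1)$ we get $\kappa/\nu<1+0.3\mu$. Thus the
first term exceeds $0.657$, and $t\nu^2>\kappa^2$. So the second term
exceeds $\frac32\lambda\mu>2.12\mu+3\mu^2$. The third one exceeds
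$1.914-3.83\mu-2.71\mu^2$. Altogether $F>0.449-1.71\mu>0.02$.
\end{proof}

\section{Monotonicity}\label{sec:mon}

We now pass from speeds to itineraries. Some care is needed, since the
trajectory of $T$ may hit the $y$-axis, where $L$ is not differentiable.

\begin{lem}\label{l:mon}
Let $T$ be $Z$ or $T_*$, let $J\subset\M$ be a closed segment with unit
direction vector $V$, and let $\delta>0$ and $0\le m<N$. Assume that:
\begin{enumerate}
\item[(i)] at both ends of $J$, some itinerary of $T$ begins with a given
word $\e_1\dots\e_N$;
\item[(ii)] at every point of $J$, some itinerary of $T$ begins with
$\e_1\dots\e_m$, and $D(T,V)\ge\delta$ for all such itineraries.
\end{enumerate}
Then the length of $J$ is at most $C\delta^{-1}2^{-N/2}$, where $C$ is an
absolute constant.
\end{lem}

\begin{proof}
Define smooth functions on $J$ by $\phi_0=0$, $\phi_1=x_1$ and
$\phi_{i+1}=1-a\e_i\phi_i+b\phi_{i-1}$. We show by induction that
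$\e_n\phi_n\ge0$ on $J$ for $n\le N$. For $n\le m$ this is (ii). Let
$m<n\le N$, and assume it for all smaller indices, so that $\phi_i=x_i$ for
$i\le n$.

Fix a point of $J$ and an itinerary $\tilde\e$ that begins with
$\e_1\dots\e_{n-1}$. With $\ell_i$ and $U_i$ computed from $\tilde\e$, put
\begin{equation}\label{e:E}
E_i=\dot\phi_i-\frac{\tilde\e_i}{\ell_i}
\bigl(b\dot\phi_{i-1}+\beta\phi_{i-1}\bigr)-tU_i,\qquad 1\le i\le n .
\end{equation}
Then $E_1=tD(T,V)$. For $i<n$, the recursion for $\phi_i$ and \eqref{e:U}
give
$$E_{i+1}=-\e_i\ell_i\dot\phi_i+b\dot\phi_{i-1}+\beta\phi_{i-1}
-c_i|x_i|-tU_{i+1}=-\e_i\ell_iE_i .$$
So $E_n$ is nonzero and has the sign $s_n=\prod_{i<n}(-\e_i)$.

Suppose that $\phi_n=0$ at this point. Then we can take two itineraries
$\tilde\e$ which differ only at the $n$th place. The number
$H=b\dot\phi_{n-1}+\beta\phi_{n-1}-tU_{n+1}$ is the same for both, and
$E_n=\dot\phi_n-\tilde\e_nH/\ell_n$. Hence $\dot\phi_n$ lies between the
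two values of $E_n$. This shows that $s_n\dot\phi_n>0$ at every zero of
$\phi_n$ in $J$. If $\e_n\phi_n$ were negative somewhere, then by (i) a
maximal interval on which it is negative would have zeros at both ends. The
derivative cannot have the same strict sign at both of them. This completes
the induction.

At each point of $J$ we can now use an itinerary that begins with
$\e_1\dots\e_N$. By \eqref{e:E},
$\dot\phi_i=E_i+(\e_ib/\ell_i)\dot\phi_{i-1}+O(1)$, with an absolute
constant. Since $b/\ell_i<1/\sqrt8$ and $|E_{i-1}|\le|E_i|/\sqrt2$, we get
$|\dot\phi_N-E_N|\le|E_N|/3+O(1)$. Thus
$s_N\dot\phi_N\ge\frac23\delta\,2^{(N-1)/2}-O(1)$ on $J$. The lemma follows
by integration, because $|\phi_N|<4/3$ and $J$ has length less than $1$.
\end{proof}

When we compare two parameters, primes mark the objects that belong to the
second one.

\begin{theorem}\label{t:two}
Let $(a,b),(a',b')\in\M$. Assume that $Z$ and $Z'$ have itineraries with
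the same first $N$ terms, and that so do $T_*$ and $T_*'$. Then
$$|(a,b)-(a',b')|\le C\,2^{-N/2},$$
where $C$ is an absolute constant. In particular, if $(a,b)\in\M_-$ and
the kneading sequences $\bar k^0$ and $\bar k^{-1}$ of $L_{a,b}$ belong to
$\K_{a',b'}$, then $(a',b')=(a,b)$.
\end{theorem}

\begin{proof}
Assume that the parameters are distinct. The segment $J$ joining them lies
in $\M$. Choose its unit direction vector $V=pV_1+qV_2$ with $q\ge0$. We
have $p^2+q^2=4/5$. If $p\ge0$, then $D(Z,V)\ge(p+q)\delta_0$ by
Lemma~\ref{l:Z}. If $p<0$, then Lemmas~\ref{l:Z} and~\ref{l:T} give
$$D(T_*,V)\ge q\delta_0,\qquad D(Z,-V)\ge|p|\delta_0-5q,$$
where we used $|D(Z,V_2)|\le5$. So one of $D(Z,V)$, $D(T_*,V)$, $D(Z,-V)$,
chosen in terms of $V$ alone, is bounded below by a positive absolute
constant. Lemma~\ref{l:mon} with $m=0$ gives the estimate.

For the last statement, recall that turning points of $L'$ with the pasts
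$\linf\pl$ and $\linf\pl\,\mi$ must be $Z'$ and $T_*'$. So the estimate
holds for every $N$.
\end{proof}

On $\M_+$ the point $T_*$ is not a turning point, and Theorem~\ref{t:two}
does not help. There we use $\bar k^0$ to restrict the direction of $J$.

\begin{lem}\label{l:cone}
If $Z$ and $Z'$ have a common itinerary for two distinct parameters in
$\M_+$, then $|a'-a|<|b'-b|/2$.
\end{lem}

\begin{proof}
Otherwise the segment $J$ joining the parameters has a direction
$V=(\alpha,\beta)$ with $|\beta|\le2\alpha$. Then
$|\dot\mu|\le\alpha(2+\mu)/(\lambda+\mu)<\sqrt2\,\alpha<(2a-1)\alpha$. By
\eqref{e:ko}, $\kappa\omega$ increases along $J$, so $J\subset\M_+$. Thus
at every point of $J$ some itinerary of $Z$ begins with $\pl\mi\pl$, and we
may assume that the common itinerary does. The vector $V$ is a nonnegative
combination of $V_1$ and $V_3$. By Lemma~\ref{l:Z} we can apply
Lemma~\ref{l:mon} with $m=3$ and every $N>3$. So $J$ is a point, a
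contradiction.
\end{proof}

\section{Strict sequences}\label{sec:strict}

A sequence of signs $\e$ is \emph{strict} for given parameters if
$\e_nx_n(\e)$ is bounded below by a positive number on the index set of
$\e$. Then its formal orbit describes a trajectory or half-trajectory of
$L$. In particular, a strict future $\e$ is the only itinerary of the point
$(x_1(\e),0)$. A strict past that begins with $\linf\pl$ is the past of a
turning point, since by \eqref{e:local} its backward trajectory tends to
$X$.

\begin{lem}\label{l:glue}
Let finitely many sequences, called models, be strict at every point of a
compact set $K$ of parameters. Then there are $N$ and $\delta>0$ with the
following property. If every block of $2N$ consecutive terms of $\e$ occurs
in some model $($all sequences being extended by zeros$)$, then
$\e_nx_n(\e)\ge\delta$ on the index set of $\e$, for all parameters in $K$.
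\end{lem}

\begin{proof}
By continuity, the models have a common lower bound $2\delta$ on $K$. Choose
$N$ with $10\,(0.85)^N<\delta$ and use \eqref{e:local}.
\end{proof}

To check that a sequence is strict we exhibit its formal orbit. The orbit
of period two has the $x$-coordinates
$$P_\pm=\frac{1-b\pm a}{(1-b)^2+a^2},\qquad 0<-P_-<P_+ .$$
Put $q_\pm=(1\pm\nu)/(1+\nu^2)$, so that $0.6<q_+<1$ and $-0.2<q_-<0$. By
substitution, along a run of pluses each of the rules
\begin{equation}\label{e:plus}
x_{n-1}=(t-x_n)/\lambda,\qquad x_n=\mu x_{n-1}+1/(1+\lambda)
\end{equation}
produces a solution of \eqref{e:formal}. Along a run of alternating signs
the same is true of each of the rules
\begin{equation}\label{e:alt}
x_n=P_{\e_n}+d_n\ \text{ with }\ d_{n+1}=-\e_n\nu d_n,\qquad
x_n=q_{\e_n}+\e_n\rho\,x_{n-1}.
\end{equation}
In both displays the first rule is used for left tails and the second one
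for right tails. The first rule of \eqref{e:plus} sends $[0,t)$ into
$(0,t)$. The second rule of \eqref{e:alt} sends $(0,4/3)$ into $(-0.7,0)$
if $\e_n=\mi$, and $(-0.7,0)$ into $(0,1)$ if $\e_n=\pl$. All tails that we
use converge to periodic orbits off the $y$-axis, so it will be enough to
check that $\e_nx_n>0$ for each $n$.

\begin{lem}\label{l:models}
For all parameters in $\M$, the pasts $\linf\pl$ and $\linf(\mi\pl)$ and
the bi-infinite sequences $\linf\pl\,\mi\,\pl^\infty$ and
$\linf\pl\,(\mi\pl)^\infty$ are strict.
\end{lem}

\begin{proof}
For the two pasts, start from $x_0=0$ and use the first rules of
\eqref{e:plus} and \eqref{e:alt}. In the second case
$|d_n|=|P_-|\nu^n<|P_-|$ for $n<0$.

For $\linf\pl\,\mi\,\pl^\infty$, note that $z_1>0>z_3$ for $Z$. So the open
segment from $Z$ to $L^2(Z)$ contains a point $(x_0,bx_{-1})$ with
$x_0=\mu x_{-1}+1/(1+\lambda)$. Here $-t\omega<x_{-1}<0$, and
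$x_{-2}=(t-x_{-1})/\lambda\in(0,t)$. Also $x_0>0$, since $\mu t<1/3$. The
rules \eqref{e:plus} make all other terms positive.

For $\linf\pl\,(\mi\pl)^\infty$, with the first minus at $n=0$, take
$x_{-1}=(t-q_-)/(\nu+\mu)\in(0,t)$. Then
$t-\lambda x_{-1}=q_--\rho x_{-1}$, so the first rule of \eqref{e:plus} and
the second rule of \eqref{e:alt} fit together. They give the right signs.
\end{proof}

Fix two parameters in $\M$. For a large $M$, consider the words
$w_0=\pl^{2M+1}$ and $w_1=\pl^M\,\mi\,\pl^M$. For $j\ge M$ and $r\ge1$, let
$\F_{j,r}$ be the set of the $2^r$ pasts
$$\linf\pl\;w_{i_1}\dots w_{i_r}\,(\mi\pl)^j,\qquad
i_1,\dots,i_r\in\{0,1\}.$$

\begin{lem}\label{l:family}
If $M$ is large enough, then there is $C_1>1$ such that the following holds
for each of the two parameters and all $j\ge M$, $r\ge1$. Every element of
$\F_{j,r}$ is the past of a turning point, and the turning points
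$T,\tilde T$ given by two different elements satisfy
$$C_1^{-r-1}\rho^{2j}\le|T-\tilde T|\le C_1\rho^{2j}.$$
\end{lem}

\begin{proof}
By Lemmas~\ref{l:glue} and~\ref{l:models}, for large $M$ all these pasts
are strict with a common bound $\delta$. Let $-n$ be the largest index at
which the two pasts differ, so that $2j<n\le2j+(2M+1)r$. Let $d_i$ be the
difference of their formal orbits. Then $2\delta\le|d_{-n}|\le10$, $d_0=0$,
and $|T-\tilde T|=b|d_{-1}|$. For $-n<i<0$ we have
$d_{i+1}+a\e_id_i=bd_{i-1}$, and hence
$$d_i=\e_i(b/\hat\ell_i)d_{i-1},\qquad\text{where }\ \hat\ell_{-1}=a,\quad
\hat\ell_i=a+b\e_i\e_{i+1}/\hat\ell_{i+1}.$$
All factors $b/\hat\ell_i$ lie in $[b/3,1]$. For $-2j\le i<0$ the signs
alternate, so $0\le\hat\ell_i-\nu\le4^{i+1}$. The product of these $2j$
factors is therefore $\rho^{2j}$ up to a bounded factor.
\end{proof}

\section{Rigidity}\label{sec:rig}

The distance between two close turning points can be estimated from their
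pasts, as in Lemma~\ref{l:family}, and also from their itineraries. We will
show that the two estimates are incompatible for the pairs of parameters
that Lemma~\ref{l:cone} does not exclude.

For a word $\e_1\dots\e_n$, put $g_1=a$ and
$g_i=a+b\e_{i-1}\e_i/g_{i-1}$. Then $g_i\ge\nu$. We call
$\Theta=g_1\cdots g_n$ the \emph{stretch} of the word. If two points of the
$x$-axis have itineraries beginning with this word, then the difference of
their trajectories satisfies $d_{i+1}=-\e_ig_id_i$ for $1\le i\le n$, so
\begin{equation}\label{e:stretch}
|d_{n+1}|=\Theta|d_1|,\qquad |d_n|\le|d_{n+1}|.
\end{equation}

\begin{lem}\label{l:compare}
Let $(a,b),(a',b')\in\M$, $b<b'<1/4$ and $|a'-a|<(b'-b)/2$. Put
$\chi=\log\nu'/\log\nu$. Then $\rho'>\rho^\chi$, and
$\Theta'\ge\Theta^\chi$ for every word.
\end{lem}

\begin{proof}
We differentiate along the segment joining the parameters, with
$V=(\alpha,1)$ and $|\alpha|<1/2$. Put $h=\dot\nu/\nu$. From $\nu=a-b/\nu$
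we get
$$\nu h=\alpha-\frac{1-bh}\nu,\qquad\text{that is,}\qquad
h=\frac{\alpha-1/\nu}{\nu-\rho}.$$
Since $\nu-\rho>\sqrt2-1/(4\sqrt2)>A$, we have $-1<h<0$. In particular,
$0<\chi<1$. The logarithmic derivative of $\log\nu/\log(1/b)$ is
$$\frac h{\log\nu}+\frac1{b\log(1/b)}>-\frac2{\log2}+\frac2{\log2}=0 .$$
Hence $b'>b^\chi$, and dividing by $\nu'=\nu^\chi$ we get
$\rho'>\rho^\chi$.

Next we show that $h_i=\dot g_i/g_i$ lies in $[h,1]$. We have
$g_1h_1=\alpha$ and $g_ih_i=\alpha\pm(1-bh_{i-1})/g_{i-1}$. By induction,
$$\nu h\le g_ih_i\le\frac12+\frac5{4\sqrt2}<\sqrt2,$$
which gives the claim, as $g_i\ge\nu$ and $h<0$. Integrating, we get
$g_i'/g_i\ge\nu'/\nu=\nu^{\chi-1}\ge g_i^{\chi-1}$. So
$g_i'\ge g_i^\chi$.
\end{proof}

Two close points can be separated by the $y$-axis long before their
distance has grown. To control this we use the well-known fact that the
local complexity of a piecewise affine homeomorphism of the plane grows
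slowly (compare \cite{B}).

\begin{lem}\label{l:words}
For given parameters and $N\ge1$ there is $\eta\in(0,1)$ with the following
property. Let $Q\subset\Delta$ have diameter less than $2\eta$. To each
$P\in Q$ assign one word of $N$ signs, which records closed half-planes
containing $P,L(P),\dots,L^{N-1}(P)$. Then at most $7N$ words are used.
\end{lem}

\begin{proof}
By compactness it is enough to consider a small disc around a given point.
If the disc is small, each $L^i$ with $0\le i<N$ is affine on every radius,
and the preimage of the $y$-axis under $L^i$ is either empty or, by
injectivity, consists of at most two radii. No radius occurs for two values
of $i$. Indeed, $L$ maps the $y$-axis to the $x$-axis, and by
\eqref{e:stretch} the images of a segment of the $x$-axis contain no
vertical segments. So there are at most $2N$ sectors, with one word each, at
most $2N$ open radii, with two words each, and one word for the centre.
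\end{proof}

\begin{theorem}\label{t:main}
If $(a,b),(a',b')\in\M$ and $\K_{a,b}=\K_{a',b'}$, then $(a,b)=(a',b')$.
\end{theorem}

\begin{proof}
If one of the parameters is in $\M_-$, we use Theorem~\ref{t:two}. Suppose
that both are in $\M_+$ and that they are distinct. By Lemma~\ref{l:cone},
after exchanging them if necessary, they satisfy the assumptions of
Lemma~\ref{l:compare}. Take $\chi$ from that lemma, and $M$, $C_1$ from
Lemma~\ref{l:family}. Choose $\gamma>0$ and then $N$ so that
\begin{equation}\label{e:choice}
C_1^\gamma\rho^{2\chi}<(\rho')^2,\qquad
\frac{4\log_2(1/\rho)\log_2(7N)}N<\gamma .
\end{equation}
Take $\eta$ from Lemma~\ref{l:words}, applied to $L$ and $N$. Let $j$ be
large, $r=\lceil\gamma j\rceil$, and $d=C_1\rho^{2j}$.

Let $Q_0$ be the set of the $2^r$ turning points of $L$ with pasts in
$\F_{j,r}$. Its diameter is at most $d$. For each of these points we use the
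itinerary from its kneading sequence. We construct sets
$Q_0\supset Q_1\supset\dots$ such that the itineraries of the points of
$Q_s$ begin with a common word of length $sN$. Let $\Theta_s$ be the stretch
of this word, with $\Theta_0=1$. If $\Theta_sd\ge\eta$, we stop. Otherwise
$L^{sN}(Q_s)$ has diameter less than $2\eta$, by \eqref{e:stretch}. Then by
Lemma~\ref{l:words} we can choose $Q_{s+1}$ with
$\#Q_{s+1}\ge\#Q_s/(7N)$.

Since $\Theta_s\ge2^{sN/2}$, we stop at some
$s\le1+4j\log_2(1/\rho)/N$. By \eqref{e:choice}, for large $j$ we have
$\#Q_s\ge2^r(7N)^{-s}\ge2$. Take two points of $Q_s$, and let $T'$ and
$\tilde T'$ be the turning points of $L'$ with the same kneading sequences.
Their trajectories stay in $\Delta'$, so \eqref{e:stretch} gives
$\Theta_s'|T'-\tilde T'|\le3$. By Lemmas~\ref{l:family}
and~\ref{l:compare},
$$C_1^{-\gamma j-2}(\rho')^{2j}\le|T'-\tilde T'|\le3\Theta_s^{-\chi}
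\le3(C_1/\eta)^\chi\rho^{2\chi j}.$$
For large $j$ this contradicts \eqref{e:choice}.
\end{proof}

The folding pattern and the folding tree each determine the kneading set
\cite[Section~6]{MS}, so each of them also determines $(a,b)$.

Boro\'nski and \v Stimac \cite[Corollary~8.6]{BS} proved that if two Lozi
maps with parameters in $\M$ are conjugate by a homeomorphism
$\Delta\to\Delta'$, then their kneading sets coincide. This result is used
only in the following corollary of Theorem~\ref{t:main}. We make no claim
about conjugacies defined on the attractors alone.

\begin{cor}
Let $(a,b),(a',b')\in\M$. Then $L_{a,b}|_\Delta$ and
$L_{a',b'}|_{\Delta'}$ are topologically conjugate if and only if
$(a,b)=(a',b')$.
\end{cor}

\section{A counterexample}\label{sec:ex}

We show that in Theorem~\ref{t:two} one cannot replace $\bar k^{-1}$ by an
arbitrary kneading sequence. The reason is that $\log\mu/\log\nu$ is not
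monotone along the side $2a+b=4$ of $\M$. On this side $\lambda=2$ and
$b/2=\mu=\nu(2-\nu)/(2+\nu)$, and we have
\begin{equation}\label{e:values}
\begin{array}{c|ccc}
b & 7/30 & 16/45 & 3/7\\ \hline
\nu & 7/4 & 8/5 & 3/2\\
\mu^4\nu^{15} & 0.819\ldots & 1.151\ldots & 0.923\ldots
\end{array}
\end{equation}
Let $I$ be the part of this side where $7/30\le b\le3/7$. Formal orbits and
multipliers are defined on $I$ as before.

\begin{lem}\label{l:edge}
On $I$, the future $\pl\,\mi^\infty$ and the bi-infinite sequences
$\linf\mi\,(\pl\mi)^\infty$ and $\linf(\pl\mi)\,\pl^\infty$ are strict.
\end{lem}

\begin{proof}
The formal orbit of the first sequence is given by $x_1=t$ and
$x_n=-1-\mu x_{n-1}<0$ for $n\ge2$. It tends to $-1/(1+\mu)$.

In the second sequence, let the first plus be at $n=0$. We use
$x_n=2x_{n-1}+1/(1+\mu)$ for $n\le0$, and the second rule of \eqref{e:alt}
for $n\ge0$. These fit together if
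$x_{-1}=(q_+-1/(1+\mu))/(2-\rho)$. Since
$0.6<q_+\le10/13<14/17\le1/(1+\mu)$, we have $-1/4<x_{-1}<0$. So all signs
are right.

In the third sequence, let the last minus be at $n=-1$. We use the first
rule of \eqref{e:alt} for $n\le0$, and the second rule of \eqref{e:plus} for
$n\ge0$. For any parameters, these fit together if
\begin{equation}\label{e:u}
x_{-1}=P_--u,\quad x_0=P_+-\nu u,\quad
u=\frac{P_+-\mu P_--1/(1+\lambda)}{\nu-\mu}.
\end{equation}
On $I$ we have $3.51<(1-b)^2+a^2<4.14$, which gives $0.56<P_+<0.76$ and
$0.26<-P_-<0.35$. Hence $0<u<0.4$. Therefore $-0.75<x_{-1}<0$, and $x_n>0$
for $n\ge0$. Also $|d_{-2}|<0.27<P_+$, and $|d_n|<0.18<|P_-|$ for $n\le-3$.
\end{proof}

\begin{theorem}\label{t:example}
There are two distinct parameters in $S\subset\M$ whose Lozi maps have two
distinct kneading sequences in common, one of them being $\bar k^0$.
\end{theorem}

\begin{proof}
Let two futures $\e$ and $\tilde\e$ agree for $n<N$, and let
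$d_n=x_n(\e)-x_n(\tilde\e)$. With the multipliers of $\e$, induction on $N$
gives
\begin{equation}\label{e:diff}
d_N-\e_N\frac b{\ell_N}\,d_{N-1}=d_1\prod_{n=1}^{N-1}(-\e_n\ell_n).
\end{equation}

Let $\Pi$ be the parallelogram $7/30\le b\le3/7$, $0\le4-2a-b\le\eta$. We
choose $\eta>0$ so small that $\Pi\setminus I\subset S$, the three
sequences of Lemma~\ref{l:edge} are strict on $\Pi$, and $u>0$ on $\Pi$.
By \eqref{e:values} we may also assume that, in $\Pi$, we have
$\mu^4\nu^{15}>1$ if $b=16/45$, and $\mu^4\nu^{15}<1$ if $b=7/30$ or
$b=3/7$. By Lemma~\ref{l:glue}, for all large $k$ and $m$ the futures
$$\e^k=\pl\,\mi^k\,(\pl\mi)^\infty,\qquad
\e^{k,m}=\pl\,\mi^k\,(\pl\mi)^m\,\pl^\infty$$
are strict on $\Pi$.

\emph{An arc on which $\bar k^0$ is constant.} The formal orbit of
$\pl\,\mi^\infty$ satisfies $x_n=-1/\omega-\mu x_{n-1}$ for $n\ge2$, and
$x_2=1-ax_1$. So $x_1(\pl\,\mi^\infty)=1/(1-\sigma)$, with $\sigma$ as in
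the proof of Lemma~\ref{l:basic}. This equals $t$ on $I$ and exceeds $t$ on
$\Pi\setminus I$. By \eqref{e:local}, for large $k$ we have $x_1(\e^k)>t$ on
the side of $\Pi$ opposite to $I$.

On $I$, apply \eqref{e:diff} to $\pl\,\mi^\infty$ and $\e^k$ with $N=k+2$.
As $k\to\infty$, the numbers $d_{N-1}$ and $d_N$ converge uniformly to
$-1/(1+\mu)-x_{-1}$ and $-1/(1+\mu)-x_0$, where $x$ is the second orbit in
the proof of Lemma~\ref{l:edge}. Both limits are negative, so the left side
of \eqref{e:diff} is negative for large $k$. The product is negative too.
Thus $d_1>0$, that is, $x_1(\e^k)<t$ on $I$.

Fix a large $k$, and let $\Gamma\subset\Pi\setminus I$ be the closed set on
which $x_1(\e^k)=t$. It meets every horizontal section of $\Pi$, and on
$\Gamma$ the only itinerary of $Z$ is $\e^k$. Since
$(1,0)=\frac25V_1+\frac45V_2$, Lemmas~\ref{l:Z} and~\ref{l:mon} show that
$\Gamma$ meets each section only once. So $\Gamma$ is the graph of a
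continuous function of $b$.

\emph{The second sequence.} We write $f\asymp g$ if $f/g$ lies between two
positive constants on $\Gamma$ for all large $m$ and $j$. Apply
\eqref{e:diff} to $\e^k$ and $\e^{k,m}$ with $N=k+2m+2$. By \eqref{e:local}
and \eqref{e:u}, the left side converges uniformly to $(\nu-\rho)u>0$ as
$m\to\infty$. We have $\ell_n=\nu$ for $n>k$, and the product is positive
for odd $m$. Hence
$$t-x_1(\e^{k,m})\asymp\nu^{-2m}\qquad(m\text{ odd}).$$

By Lemmas~\ref{l:glue} and~\ref{l:models}, the pasts
$\linf\pl\,\mi\,\pl^j$ with large $j$ are strict on $\Gamma$, with a common
bound. Let $(t_j,0)$ be the turning point with this past. Along any
trajectory, $\zeta_n=t-x_n-\lambda x_{n-1}$ satisfies
$\zeta_{n+1}=\mu\zeta_n+a(|x_n|-x_n)$. Therefore
$$t-t_j=\zeta_1=2a|x_{-j-1}|\,\mu^{j+1}\asymp\mu^j .$$

Take $j=8i$ and $m=15i$ with $i$ odd. Then
$$\frac{t-t_j}{t-x_1(\e^{k,m})}\asymp(\mu^4\nu^{15})^{2i}.$$
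For large $i$, the left side is a continuous function on $\Gamma$ which is
less than $1$ at both ends and greater than $1$ at $b=16/45$. So it equals
$1$ at two distinct points of $\Gamma$. At both of them, $Z$ has the
itinerary $\e^k$, and the turning point with the past
$\linf\pl\,\mi\,\pl^j$ has the itinerary $\e^{k,m}$.
\end{proof}

By Theorem~\ref{t:main}, these two maps have different kneading sets. So two
kneading sequences need not determine the parameters, and they need not
determine the remaining kneading sequences either.

\end{document}
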